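\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{A short proof of existence for Fokker--Planck equations\\ with non-trace-class noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Da Prato, Flandoli and R\"ockner proved existence for a class of Fokker--Planck equations on a Hilbert space which includes those of the 2D and 3D Navier--Stokes equations with non-trace-class additive noise. Their proof uses an auxiliary Fokker--Planck equation on a product space, a strongly damped Ornstein--Uhlenbeck process, and two compactness arguments. We give a two-page proof from the ordinary Galerkin approximation, one short-time estimate, and one application of Prokhorov's theorem. Their two path-space hypotheses on the noise are replaced by a condition on a single Gaussian vector, and their Lipschitz hypothesis is not needed. A few more lines give the endpoint moment condition on the initial law.
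\end{abstract}

\section{The theorem}

\subsection{Statement}

Let $H$ be a real separable Hilbert space with norm $|\cdot|$ and orthonormal basis $(e_i)$. Write $x_i=\langle x,e_i\rangle$, and let $\pi_n$ be the orthogonal projection onto $H_n=\operatorname{span}(e_1,\dots,e_n)$. Let $E$ be a separable Banach space which is continuously embedded in $H$ and contains every $e_i$. We put $\|x\|_E=\infty$ for $x\in H\setminus E$. Then $\|\cdot\|_E$ is a Borel function on $H$, since a continuous injection between Polish spaces maps Borel sets to Borel sets.

Fix $T>0$, numbers $a_i\ge0$ and $\alpha_i>0$, and functions $f^i:H\times[0,T]\to\R$. Set
\[
Ae_i=-\alpha_i^2e_i,\qquad \|x\|_V^2=\sum_i\alpha_i^2x_i^2,\qquad f_n=\sum_{i\le n}f^ie_i .
\]
Let $D(L)$ consist of the functions $u(x,t)=u_m(x_1,\dots,x_m,t)$ with $m\in\N$, $u_m\in C_b^{2,1}(\R^m\times[0,T])$ and $u(\cdot,T)=0$. Define
\[
Lu=\partial_tu+\sum_i a_i\,\partial_{x_i}^2u+\sum_i\bigl(-\alpha_i^2x_i+f^i(x,t)\bigr)\partial_{x_i}u .
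\]
With independent standard Brownian motions $\beta_i$ and $\lambda\ge0$, put
\[
Z^\lambda_t=\sum_i\sqrt{a_i}\int_0^te^{-(t-r)(\alpha_i^2+\lambda)}\,d\beta_i(r)\,e_i .
\]
We make the following assumptions. The first ensures that $Z^\lambda_t$ is a Gaussian vector in $H$.

\begin{itemize}
\item[(A1)] $\alpha_i\to\infty$ and $\sum_i a_i/\alpha_i^2<\infty$.
\item[(A2)] Each $f^i$ is continuous, and $|f^i(x,t)|\le C_i(1+|x|^{p_0})$ for some constants $C_i$ and a fixed $p_0\ge1$.
\item[(A3)] There are $\eta\in(0,1)$ and $C,k_0>0$ such that, for all $n$, all $v,z\in H_n$ and all $t\in[0,T]$,
\[
\langle f_n(v+z,t),v\rangle\le\eta\|v\|_V^2+C|v|^2\bigl(1+\|z\|_E^2\bigr)+C\bigl(1+\|z\|_E^{k_0}\bigr).
\]
\item[(A4)] $\PP(Z^\lambda_\tau\in E)=1$ for some $\lambda\ge0$ and some $\tau>0$.
\end{itemize}

\begin{theorem}\label{thm}
Assume {\rm(A1)--(A4)}. Let $\mu_0$ be a Borel probability measure on $H$ with $\int|x|^p\,d\mu_0<\infty$ for some $p>p_0$. Then there is a family $(\mu_t)_{t\in[0,T]}$ of Borel probability measures on $H$, measurable in $t$, such that $\int_0^T\!\int_H|x|^{p_0}\,\mu_t(dx)\,dt<\infty$ and
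\begin{equation}\label{FPE}
\int_0^T\!\!\int_H Lu(x,t)\,\mu_t(dx)\,dt+\int_Hu(x,0)\,\mu_0(dx)=0\qquad\text{for all }u\in D(L).
\end{equation}
\end{theorem}

\subsection{Previous results}

Theorem~\ref{thm} contains the main theorem of Da Prato, Flandoli and R\"ockner \cite[Theorem~4]{DFR}. That theorem has the same conclusion and the same condition on $\mu_0$. Besides (A1) and (A2), its hypotheses include the following.
\begin{itemize}
\item[(i)] Each $f^i$ is locally Lipschitz in $x$, uniformly in $t$.
\item[(ii)] The $f^i$ are the components of a map $f:E\times[0,T]\to V'$, where $V=\{\|\cdot\|_V<\infty\}$, and $f$ satisfies the inequality in (A3) for all $v\in E\cap V$ and $z\in E$.
\item[(iii)] $Z^\lambda$ is a Gaussian variable in $L^{2\vee k_0}(0,T;E)$.
\item[(iv)] $\int_0^T\|Z^\lambda_t\|_E^2\,dt\to0$ in probability as $\lambda\to\infty$.
\end{itemize}
Condition (ii) implies (A3) because $H_n\subset E\cap V$. Condition (iii) implies (A4) for almost every $\tau\in(0,T]$, by Fubini's theorem. We use neither (i) nor (iv).

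To our knowledge, the proof in \cite{DFR} is the only previous one in this generality. For trace-class noise one can use Lyapunov functions \cite{BDRS}. Reaction--diffusion and Burgers equations with non-trace-class noise are treated in \cite{BDR,RZZ}, and the later account \cite{DP} includes Burgers and 2D Navier--Stokes equations. For the Navier--Stokes equations on $\R^2$ and $\R^3$ with non-trace-class noise, Brze\'zniak and Ferrario \cite{BF} construct martingale solutions from bounds in probability. Theorem~\ref{thm} requires moment bounds, for a general drift.

\subsection{What is new}

When $\sum a_i=\infty$, It\^o's formula for $|x|^2$ gives no bound uniform in the dimension. One therefore subtracts an Ornstein--Uhlenbeck process $Z$ and applies (A3) to the remainder. The difficulty is that Gronwall's lemma then produces a factor $\exp(c\int_0^T\|Z_t\|_E^2\,dt)$, which need not be integrable. In \cite{DFR}, following \cite{CF}, this factor is controlled by taking the damping $\lambda$ large. The pair formed by the remainder and $Z^\lambda$ is then carried through the whole construction.

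We instead restart $Z$ from zero on short time intervals. On each interval, Jensen's inequality reduces the integrability of the Gronwall factor to a statement about one fixed Gaussian vector. The factor is independent of the past, so the estimate iterates with no loss of moments. The decomposition appears only inside this estimate, and we pass to the limit directly in \eqref{FPE}. The two proofs compare as follows.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.53\textwidth}p{0.37\textwidth}}
\hline
\textbf{Proof in \cite{DFR}} & \textbf{This proof}\\
\hline
Auxiliary equation on $H\times H$, its approximations on $H_n\times H$, and a transfer lemma & Not needed\\
Random ODE driven by an infinite-dimensional process & The usual Galerkin SDE in $\R^n$\\
Large damping, hypothesis (iv), and a quantitative Fernique inequality in $L^2(0,T;E)$ & Qualitative Fernique theorem for one vector, and convexity\\
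Compactness at each time in the weak topology, equicontinuity, and a diagonal argument & Not needed\\
Space-time compactness, and identification of the two limits & Space-time compactness alone\\
\hline
\end{tabular}
\end{center}

The individual devices are known. Subtracting an Ornstein--Uhlenbeck process is standard (see e.g.\ \cite{F}). Our energy inequality is the undamped form of the one in \cite{DFR}, and the idea of using Fernique's theorem here also comes from \cite{DFR}. Restarting the linear process from zero is used, for example, in \cite{BKL,TW}. Jensen's inequality on short intervals is the classical way to verify Novikov's condition (see \cite[Chapter~10]{DZ}). Our contribution is to combine them into a direct proof that needs fewer hypotheses. Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:compl} adds the endpoint $p=p_0$, which \cite{DFR} does not cover, and continuity in time.

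\subsection{Standard results used}

We use no result of \cite{DFR}. We use It\^o's formula, Prokhorov's theorem, disintegration of measures, and the following two textbook facts.

\medskip\noindent
\emph{Fernique's theorem} \cite[Section~2.8]{B}. If $G$ is a centered Gaussian vector in $H$ and $G\in E$ almost surely, then $\E\exp(\eps\|G\|_E^2)<\infty$ for some $\eps>0$.

\medskip\noindent
\emph{Existence for SDEs in $\R^n$} \cite[Chapter~5, Theorem~3.10]{EK}. Let $\sigma$ be a constant matrix, and let $b:\R^n\times[0,T]\to\R^n$ be continuous with $\langle b(x,t),x\rangle\le C(1+|x|^2)$. For every initial law, some filtered probability space carries an $(\F_t)$-Brownian motion $\beta$ and a continuous adapted solution of $dX=b(X,t)\,dt+\sigma\,d\beta$ on $[0,T]$. (Under hypothesis (i), only the locally Lipschitz case \cite[Theorem~3.1.1]{PR} is needed.)

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

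\subsection{A Gaussian bound}

\begin{lemma}\label{gauss}
There are $\eps>0$ and $M<\infty$ such that $\E\exp(\eps\|Y\|_E^2)\le M$ for every $n$ and every centered Gaussian vector $Y$ in $H_n$ with independent coordinates satisfying $\E Y_i^2\le a_i/\alpha_i^2$.
\end{lemma}

\begin{proof}
The coordinates of the vector $Z^\lambda_\tau$ in (A4) are independent, with variances
\[
a_i\,\frac{1-e^{-2\tau(\alpha_i^2+\lambda)}}{2(\alpha_i^2+\lambda)} .
\]
Since $\inf_i\alpha_i>0$, a constant multiple $G$ of $Z^\lambda_\tau$ has $\E G_i^2\ge a_i/\alpha_i^2$ for all $i$. By Fernique's theorem, $M:=\E\exp(\eps\|G\|_E^2)$ is finite for some $\eps>0$.

Let $Y'$ be a centered Gaussian vector in $H$, independent of $Y$, with independent coordinates of variances $\E G_i^2-\E Y_i^2$. Both $Y+Y'$ and $Y-Y'$ have the law of $G$, and $Y$ is their average. The claim follows from the convexity of $\exp(\eps\|\cdot\|_E^2)$.
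\end{proof}

\subsection{The Galerkin estimate}

Taking $z=0$ in (A3) gives $\langle Ax+f_n(x,t),x\rangle\le C(1+|x|^2)$ on $H_n$. Hence the equation
\begin{equation}\label{SDE}
dX^n_t=\bigl(AX^n_t+f_n(X^n_t,t)\bigr)\,dt+dW^n_t,\qquad W^n_t=\sum_{i\le n}\sqrt{2a_i}\,\beta_i(t)\,e_i,
\end{equation}
has an $H_n$-valued solution on $[0,T]$ with initial law $\mu_0\circ\pi_n^{-1}$. The factor $\sqrt2$ matches the normalization of $L$. The probability space may depend on $n$.

\begin{lemma}\label{est}
If $p\ge1$ and $\int|x|^p\,d\mu_0<\infty$, then
\[
{\rm(a)}\quad\sup_n\sup_{t\le T}\E\,(1+|X^n_t|)^p<\infty,
\qquad
{\rm(b)}\quad\lim_{m\to\infty}\sup_n\E\int_0^T|X^n_t-\pi_mX^n_t|\,dt=0 .
\]
\end{lemma}

\begin{proof}
Divide $[0,T]$ into $N$ intervals of length $\delta=T/N\le\eps/(2Cp)$, with $N$ independent of $n$. Let $I=[s,s+\delta]$ be one of them. Write $X=X^n$, and let $c$ denote constants independent of $n$, $I$ and $\mu_0$. For $t\in I$ define
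\[
Y_t=\int_s^te^{(t-r)A}\,dW^n_r,\qquad v_t=X_t-Y_t,\qquad
\Theta=\frac1\delta\int_I\exp\bigl(\eps\|Y_r\|_E^2\bigr)\,dr\ \ge1 .
\]
The process $Y$, and hence $\Theta$, is independent of $\F_s$. The coordinates of $Y_t$ are independent centered Gaussians with variances $(1-e^{-2\alpha_i^2(t-s)})\,a_i/\alpha_i^2$. So Lemma~\ref{gauss} and the embedding $E\subset H$ give
\begin{equation}\label{Ymom}
\E\,\Theta\le M,\qquad \E|Y_t|^p\le c .
\end{equation}
We have $2C\le\eps/(p\delta)$, and $1+y^{k_0}\le c\,e^{\eps y^2/p}$ for $y\ge0$. Jensen's inequality for the probability measure $dr/\delta$ on $I$ therefore gives
\begin{equation}\label{jensen}
\exp\Bigl(2C\int_I\|Y_r\|_E^2\,dr\Bigr)\le\Theta^{1/p},\qquad
\int_I\bigl(1+\|Y_r\|_E^{k_0}\bigr)\,dr\le c\,\Theta^{1/p}.
\end{equation}

The paths of $v$ are $C^1$, with $v'=Av+f_n(v+Y,t)$ and $v_s=X_s$. By (A3), the function $\phi(t)=|v_t|^2+2(1-\eta)\int_s^t\|v_r\|_V^2\,dr$ satisfies
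\[
\phi'\le2C\bigl(1+\|Y\|_E^2\bigr)\phi+2C\bigl(1+\|Y\|_E^{k_0}\bigr),\qquad\phi(s)=|X_s|^2 .
\]
By Gronwall's lemma and \eqref{jensen}, $\phi\le e^{2C\delta}\,\Theta^{1/p}\bigl(|X_s|^2+c\,\Theta^{1/p}\bigr)$ on $I$. Taking square roots and using the Cauchy--Schwarz inequality in time, we get
\begin{equation}\label{key}
\sup_{t\in I}|v_t|+\int_I\|v_t\|_V\,dt\le c\,(1+|X_s|)\,\Theta^{1/p}.
\end{equation}

Since $X=v+Y$ and $\Theta$ is independent of $X_s$, \eqref{Ymom} and \eqref{key} yield
\begin{equation}\label{step}
\E\,(1+|X_t|)^p\le c\,\E\,(1+|X_s|)^p,\qquad t\in I .
\end{equation}
Applying this on the $N$ successive intervals proves (a).

Now (a), \eqref{Ymom} and \eqref{key} give $\E\int_I\|v_t\|_V\,dt\le K$, with $K$ independent of $n$. Estimating $v$ and $Y$ separately,
\[
\E\int_I|X_t-\pi_mX_t|\,dt\le\frac{K}{\inf_{i>m}\alpha_i}+\delta\Bigl(\sum_{i>m}\frac{a_i}{\alpha_i^2}\Bigr)^{1/2}.
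\]
By (A1), the right side tends to $0$ as $m\to\infty$. Summing over the $N$ intervals proves (b).
\end{proof}

\subsection{Passage to the limit}\label{sec:limit}

Consider the measures $\nu_n(dx,dt)=\PP(X^n_t\in dx)\,dt$ on $H\times[0,T]$, each of mass $T$. Choose $m_k$ so that the supremum in Lemma~\ref{est}(b) is at most $4^{-k}$ for $m=m_k$, and set
\[
\Psi(x)=|x|+\sum_{k\ge1}2^k\,|x-\pi_{m_k}x| .
\]
The sets $\{\Psi\le R\}$ are closed and totally bounded in $H$, hence compact. Lemma~\ref{est} gives $\sup_n\int\Psi\,d\nu_n<\infty$, so $(\nu_n)$ is tight. By Prokhorov's theorem, a subsequence converges weakly to a measure $\nu$.

The time marginal of $\nu$ is Lebesgue measure. Hence $\nu=\mu_t(dx)\,dt$ for a measurable family of probability measures, which we take to be the given $\mu_0$ at $t=0$. By Lemma~\ref{est}(a) and lower semicontinuity, $\int(1+|x|)^p\,d\nu<\infty$. This gives the required moment condition.

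Let $u\in D(L)$ depend on the first $m$ coordinates. For $n\ge m$, apply It\^o's formula to $u(X^n_t,t)$. The stochastic integral has a bounded integrand, $u(\cdot,T)=0$, and $u(\pi_nx,0)=u(x,0)$. Taking expectations,
\begin{equation}\label{exact}
\int Lu\,d\nu_n+\int_Hu(x,0)\,\mu_0(dx)=0 .
\end{equation}
Here $Lu$ is continuous and $|Lu|\le c_u(1+|x|)^{p_0}$, by (A2). Thus Lemma~\ref{est}(a) justifies the use of Fubini's theorem in \eqref{exact}, and it gives $\sup_n\int|Lu|^{p/p_0}\,d\nu_n<\infty$. Since $p>p_0$, the function $Lu$ is uniformly integrable with respect to $(\nu_n)$. Therefore $\int Lu\,d\nu_n\to\int Lu\,d\nu$ along the subsequence, and \eqref{exact} becomes \eqref{FPE}. \qed

\section{Two complements}\label{sec:compl}

Neither result in this section is needed for Theorem~\ref{thm}.

\begin{proposition}
Theorem~\ref{thm} remains true for $p=p_0$.
\end{proposition}

\begin{proof}
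Lemma~\ref{est} applies with $p=p_0$. Section~\ref{sec:limit} used $p>p_0$ only for uniform integrability. So it suffices to show that the variables $w(X^n_t)$, where $w(x)=(1+|x|)^{p_0}$, are uniformly integrable over $n$ and $t$.

Estimates \eqref{Ymom} and \eqref{key} require no moment of $\mu_0$. Use them with exponent $2p_0$ and the corresponding $\delta$. Conditioning on $\F_s$ gives, in place of \eqref{step},
\[
\E\bigl[w(X^n_t)^2\mid\F_s\bigr]\le c\,w(X^n_s)^2,\qquad t\in I .
\]
By iteration, $\E[w(X^n_t)^2\mid\F_0]\le c\,w(X^n_0)^2$ for all $t\le T$. The conditional expectation of $w(X^n_t)\mathbf 1_{\{w(X^n_t)>R\}}$ given $\F_0$ is therefore at most $c\,w(X^n_0)^2/R$. By the Cauchy--Schwarz inequality it is also at most $c\,w(X^n_0)$. Since $w\circ\pi_n\le w$,
\[
\sup_{n,t}\E\bigl[w(X^n_t)\mathbf 1_{\{w(X^n_t)>R\}}\bigr]\le c\int_H\min\{w,\,w^2/R\}\,d\mu_0 .
\]
The right side tends to $0$ as $R\to\infty$, by dominated convergence.
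\end{proof}

Equation \eqref{FPE} involves $\mu_t$ only for almost every $t$. The construction in \cite{DFR} also produces a version that is continuous against cylindrical test functions, although this is not part of its theorem. Such a version can be recovered afterwards. Let $\mathcal C$ be the class of functions $\varphi(x)=\varphi_m(x_1,\dots,x_m)$ with $m\in\N$ and $\varphi_m\in C_b^2(\R^m)$.

\begin{proposition}
Let $p\ge p_0$ and $\int|x|^p\,d\mu_0<\infty$. After a change on a null set of times, the solution constructed above satisfies $\sup_{t\le T}\int|x|^p\,d\mu_t<\infty$ and
\begin{equation}\label{allt}
\int\varphi\,d\mu_t=\int\varphi\,d\mu_0+\int_0^t\!\!\int L\varphi(x,r)\,\mu_r(dx)\,dr
\qquad\text{for all }t\in[0,T],\ \varphi\in\mathcal C .
\end{equation}
\end{proposition}

\begin{proof}
Let $K=\sup_{n,t}\E|X^n_t|^p$, and let $\mathcal P$ be the set of probability measures $\rho$ on $H$ with $\int|x|^p\,d\rho\le K$. Monotone convergence shows that $\mu_0\in\mathcal P$. For continuous $\chi\ge0$, lower semicontinuity gives $\int\chi(t)|x|^p\,d\nu\le K\int_0^T\chi\,dt$. Hence $\mu_t\in\mathcal P$ for almost every $t$. Taking $u(x,t)=\varphi(x)\int_t^T\chi(r)\,dr$ in \eqref{FPE} shows that, for each $\varphi\in\mathcal C$, the identity in \eqref{allt} holds for almost every $t$.

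Regard $H$ as a subset of $\R^\N$. Its closed balls are compact in the product topology, so $\mathcal P$ is compact for weak convergence of measures on $\R^\N$. Choose a sequence $(\varphi_j)$ in $\mathcal C$ that separates measures, for instance the sines and cosines of finite rational combinations of the coordinates. Then $J\rho=(\int\varphi_j\,d\rho)_j$ is a homeomorphism of $\mathcal P$ onto a compact subset of $\R^\N$.

By the first paragraph, $J\mu_t$ agrees almost everywhere with a continuous curve $g(t)$ such that $g(0)=J\mu_0$. This curve stays in the closed set $J\mathcal P$. Replace $\mu_t$ by $J^{-1}g(t)$. For every $\varphi\in\mathcal C$, both sides of \eqref{allt} are now continuous in $t$, so they agree for all $t$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{B} V.~I. Bogachev, \emph{Gaussian Measures}, Mathematical Surveys and Monographs 62, American Mathematical Society, 1998.

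\bibitem{BDR} V.~I. Bogachev, G. Da Prato, M. R\"ockner, Existence and uniqueness of solutions for Fokker--Planck equations on Hilbert spaces, \emph{J. Evol. Equ.} 10 (2010), 487--509.

\bibitem{BDRS} V.~I. Bogachev, G. Da Prato, M. R\"ockner, S.~V. Shaposhnikov, An analytic approach to infinite-dimensional continuity and Fokker--Planck--Kolmogorov equations, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 14 (2015), 983--1023.

\bibitem{BKL} J. Bricmont, A. Kupiainen, R. Lefevere, Probabilistic estimates for the two-dimensional stochastic Navier--Stokes equations, \emph{J. Stat. Phys.} 100 (2000); arXiv:math-ph/9912018.

\bibitem{BF} Z. Brze\'zniak, B. Ferrario, A note on stochastic Navier--Stokes equations with not regular multiplicative noise, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 5 (2017); arXiv:1510.03561.

\bibitem{CF} H. Crauel, F. Flandoli, Attractors for random dynamical systems, \emph{Probab. Theory Related Fields} 100 (1994), 365--393.

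\bibitem{DP} G. Da Prato, Fokker--Planck equations in Hilbert spaces, in \emph{Stochastic Partial Differential Equations and Related Fields}, Springer, 2018; doi:10.1007/978-3-319-74929-7\_5.

\bibitem{DFR} G. Da Prato, F. Flandoli, M. R\"ockner, Fokker--Planck equations for SPDE with non-trace-class noise, \emph{Commun. Math. Stat.} 1 (2013), 281--304. Numbering refers to arXiv:1307.5200.

\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{EK} S.~N. Ethier, T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{F} F. Flandoli, Dissipativity and invariant measures for stochastic Navier--Stokes equations, \emph{NoDEA Nonlinear Differential Equations Appl.} 1 (1994), 403--423.

\bibitem{PR} C. Pr\'ev\^ot, M. R\"ockner, \emph{A Concise Course on Stochastic Partial Differential Equations}, Lecture Notes in Mathematics 1905, Springer, 2007.

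\bibitem{RZZ} M. R\"ockner, R. Zhu, X. Zhu, A note on stochastic semilinear equations and their associated Fokker--Planck equations, \emph{J. Math. Anal. Appl.} 415 (2014); arXiv:1209.1840.

\bibitem{TW} P. Tsatsoulis, H. Weber, Spectral gap for the stochastic quantization equation on the 2-dimensional torus, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018); arXiv:1609.08447.

\end{thebibliography}
\end{document}
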